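# Infinite loops on every tree of large branching number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klippel, Lees and Mönch proved that the interchange process on an infinite-mean Galton–Watson tree has infinite cycles for all sufficiently small β > 0. We prove that every locally finite tree of infinite branching number has infinite loops for every β > 0 and every mixture of crosses and double bars. This characterises the trees with loop threshold zero. More generally, on every tree whose branching number exceeds a universal constant, the loop and link thresholds agree up to a universal factor. That factor cannot be smaller than 2. The main tool is a lower bound, uniform over all finite trees, on the probability that two points above the same vertex lie on the same loop.

## 1. Introduction

### The model

Let $T$ be a locally finite tree with root $o$. Let $\mathbb T=\mathbb R/\mathbb Z$, $\beta>0$ and $u\in[0,1]$. Each edge carries an independent Poisson process of *links* of intensity $\beta$ on $\mathbb T$. Each link is independently a *cross* with probability $u$ and a *double bar* otherwise.

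Cut each circle $\{x\}\times\mathbb T$ at the links on the edges incident to $x$. A cut point $t$ has two sides, $t^-$ and $t^+$. A cross at time $t$ on the edge $xy$ glues $(x,t^\pm)$ to $(y,t^\mp)$, and a double bar glues $(x,t^\pm)$ to $(y,t^\pm)$. The resulting connected components are the *loops*. This is the random loop model of [14] without loop weights, and $u=1$ is the interchange process.

Let $L_o$ be the loop through $(o,0)$. A loop is *infinite* if it visits infinitely many vertices. Put
$$\beta_c^{\rm loop}(T)=\inf\{\beta>0:\mathbb P(L_o\text{ is infinite})>0\}.$$
Let $\beta_c^{\rm link}(T)$ be the corresponding threshold for percolation of the edges that carry at least one link.

A *flow* is a function $\theta\ge0$ on the vertices such that $\theta(v)$ is the sum of $\theta$ over the children of $v$. Write $|v|$ for the distance from $o$ to $v$. The *branching number* $\operatorname{br}(T)\in[1,\infty]$ of an infinite tree is the supremum of those $b$ for which some nonzero flow satisfies $\theta(v)\le b^{-|v|}$ for all $v$. Lyons [12] proved that Bernoulli percolation on $T$ has critical probability $1/\operatorname{br}(T)$. Hence
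$$\beta_c^{\rm loop}(T)\ \ge\ \beta_c^{\rm link}(T)=-\log\Big(1-\frac1{\operatorname{br}(T)}\Big)\ \ge\ \frac1{\operatorname{br}(T)}.\tag{1}$$

### Previous results

Klippel, Lees and Mönch [11] treat $u=1$ on a Galton–Watson tree with almost surely finite offspring of infinite mean, conditioned on survival. They find $\beta_0>0$, depending on the offspring law, such that for each fixed $\beta\in(0,\beta_0)$, almost every tree has $\mathbb P(L_o\text{ is infinite})>0$. Thus both thresholds vanish.

In [10] the same authors proved strict inequality of the thresholds for Galton–Watson trees with mean in $(1,\infty)$. They asked whether, for every $u$ and possibly under regularity assumptions, the thresholds of a general tree differ precisely when its boundary has finite positive dimension. Earlier sufficient conditions for long loops on Galton–Watson trees, which also allow loop weights, are due to Betz, Ehlert and Lees [2].

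On the $d$-ary tree, $\beta_c^{\rm loop}\sim1/d$, and much finer information is available [1, 3, 4, 7, 8]. The results I know for non-regular deterministic trees assume bounded degree and a lower bound $d$ on the number of children of every vertex. For $u=1$, Hammond [6] obtains infinite cycles for large $\beta$ if $d\ge2$, and for $\beta\ge\mathrm{const}/d$ if $d$ is large. For all $u$, Hammond and Hegde [8] cover $\beta>0.495$ if $d\ge16$.

### New results

**Theorem 1.** For every $B>0$ there is $C(B)<\infty$ with the following property. Let $T$ be any infinite locally finite rooted tree, let $u\in[0,1]$, and let $0<\beta\le B$. If
$$\beta\,\operatorname{br}(T)>C(B),$$
then $L_o$ is infinite with positive probability, and almost surely some loop is infinite.

**Corollary 2.** Let $T$ be an infinite locally finite rooted tree and let $u\in[0,1]$.

**(a)** The following are equivalent:

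- $\operatorname{br}(T)=\infty$;
- $\beta_c^{\rm link}(T)=0$;
- $\beta_c^{\rm loop}(T)=0$;
- $L_o$ is infinite with positive probability for every $\beta>0$.

**(b)** With the universal constant $C=C(1)$, if $\operatorname{br}(T)>C$ then
$$\beta_c^{\rm link}(T)\le\beta_c^{\rm loop}(T)\le \frac{C}{\operatorname{br}(T)}\le C\,\beta_c^{\rm link}(T).$$

The corollary follows immediately from Theorem 1 and (1).

A Galton–Watson tree with finite offspring of mean $m\in(1,\infty]$ has $\operatorname{br}(T)=m$ almost surely on survival [12]. (For $m=\infty$ this is also the statement about link percolation in [11].) Part (a) therefore extends the theorem of [11] from small $\beta$ to all $\beta$, from $u=1$ to all $u$, and from Galton–Watson trees to all trees for which its conclusion can hold. For Galton–Watson trees, one null set serves for all $\beta$ and $u$.

The boundary of $T$ has Hausdorff dimension $\log\operatorname{br}(T)$, so (a) also settles the infinite-dimensional case of the question in [10], with no regularity assumption. Part (b) gives $1/m\le\beta_c^{\rm loop}\le C/m$ for every offspring law with mean $m>C$.

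On regular trees the ratio of the two thresholds tends to 1 as the degree grows. This fails on general trees.

**Proposition 3.** Let $u=1$ and $1<\kappa<2$. For every sufficiently large integer $b$ there is a tree of bounded degree with $\operatorname{br}(T)=b$ and $\beta_c^{\rm loop}(T)\ge\kappa/b$.

Theorem 1 rests on the following estimate, whose constant does not depend on the degrees or the depth of the tree.

**Theorem 4.** For every $B>0$ there is $c(B)>0$ such that, for every finite tree, every vertex $x$, all $s,t\in\mathbb T$, all $u\in[0,1]$ and all $0<\beta\le B$,
$$\mathbb P\big((x,s)\text{ and }(x,t)\text{ lie on the same loop}\big)\ge c(B).$$

The constants depend on $B$, so Theorem 1 does not cover arbitrarily large $\beta$ on a fixed tree of finite branching number.

### Method

As in [11], a child joined to $x$ by two links can act as a chord on the circle at $x$. The proof in [11] needs most multi-link children to have no multi-link edges below them. A general tree need not have this property, so we use induction on the tree instead.

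Suppose a slightly strengthened form of Theorem 4 holds with a small constant $c$ at each of the $d$ children of $x$, and put $\lambda=d\beta^2$. The children then supply uniformly placed chords with intensity $c\lambda$. A fragmentation estimate shows that, without these chords, the loops at $x$ have mean length at least about $\sqrt{\pi/(2\lambda)}$. So a chord joins the loops of two given points with probability at least about
$$c\lambda\cdot\frac{\pi}{2\lambda}=\frac\pi2\,c>c.$$
The other chords can spoil this connection only by forming cycles. We show that cycles force macroscopic loops, and that macroscopic loops also give the bound.

The fragmentation estimate adapts Schramm's bound on short splits [13]. The exploration in Lemma 6 is a continuous version of the peeling of [5], and its exponential test function is suggested by one in [11]. Section 5 combines renewal at single links [1, 3] with Lyons's weighted second moment method.

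## 2. Wirings

A *wiring* is a finite set of points of $\mathbb T$ together with a perfect matching of their sides. Cutting $\mathbb T$ at these points and gluing matched sides produces finitely many circles, the *loops* of the wiring. Their lengths sum to 1. We write $s\sim t$ if $s$ and $t$ lie on the same loop. Wirings with disjoint point sets can be superposed. All random point sets superposed below are almost surely disjoint.

A point $p$ is *idle* if $p^-$ is matched to $p^+$. Idle points have no effect on the loops and may be discarded. A *chord* is a wiring with exactly two non-idle points $s,s'$, its *ends*. There are two kinds of chord, according as $s^-$ is matched to $s'^+$ or to $s'^-$.

Adding a chord to a wiring affects only the loops containing its ends:

- If the ends lie on different loops, these loops merge.
- If the ends lie on the same loop, they divide it into two arcs. Either each arc closes into a loop, or the two arcs again form one loop.

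A *uniform chord* is a random chord whose ends are two independent uniform points. Its kind may be random and may depend on its ends in any way.

Let $T$ be a finite tree rooted at $x$, with children $y_1,\dots,y_d$ and descendant subtrees $T_1,\dots,T_d$. Let $\Pi_i$ be the set of link times on $xy_i$. A trajectory leaving the circle at $x$ through a side of a point of $\Pi_i$ first returns to that circle through another such side. This defines a wiring $W_i$ with point set $\Pi_i$.

The $W_i$ are independent and their laws are invariant under rotations of $\mathbb T$. Write $\Sigma(T)$ for their superposition. The loops of $\Sigma(T)$ are exactly the nonempty traces on $\{x\}\times\mathbb T$ of the loops of $T$. An edge with exactly one link contributes an idle point.

## 3. Two lemmas on random wirings

**Lemma 5 (fragmentation).** Let $(V_i,\Pi_i)$, $1\le i\le d$, be independent pairs. Suppose $\Pi_i$ is a Poisson process of intensity $\beta$ on $\mathbb T$ and $V_i$ is a wiring whose points belong to $\Pi_i$. Let $X_s$ be the length of the loop through $s$ in the superposition of the $V_i$. For $s,t\in\mathbb T$ and $r,r'\in[0,1)$ with $\beta^2(r^2+r'^2)\le2$,
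$$\mathbb P(X_s>r,\ X_t>r')\ge\Big(1-\frac{\beta^2(r^2+r'^2)}2\Big)^d.$$

*Proof.* Start from the empty wiring, whose only loop has length 1, and add the $V_i$ one at a time. Condition on the first $i-1$ wirings, and suppose the current loop $L$ through $s$ has length greater than $r$.

If $L$ contains at most one point of $V_i$, then all of $L$ stays in one loop. Otherwise, the first points of $V_i$ met from $s$ in the two directions along $L$ are distinct. If they are at distances $a$ and $a'$, the new loop through $s$ has length at least $a+a'$.

So the length can fall to $r$ or below only if $\Pi_i$ contains two distinct points at distances $a,a'$ from $s$ in the two directions, with $a+a'\le r$. The expected number of such pairs is $\beta^2r^2/2$. The same argument applies to $t$. Hence each step preserves both inequalities with conditional probability at least $1-\beta^2(r^2+r'^2)/2$. ∎

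Given a wiring $W$ and some chords, define the *chord graph* to be the multigraph whose vertices are the loops of $W$, with one edge for each chord, joining the loops containing its ends. Self-edges and parallel edges count as cycles. The *component of a point* is the component of the loop containing it. If a component is a tree, adding the chords merges its loops into a single loop.

The next lemma is a version of Schramm's theorem on macroscopic cycles [13] that is uniform in the initial configuration.

**Lemma 6 (cycles force large loops).** For every $\eta\in(0,1)$ there is $K(\eta)<\infty$ with the following property. Let $W$ be a deterministic wiring, and take $n\ge0$ independent uniform chords, not necessarily identically distributed. Let $U$ be an independent uniform point, and let $X$ be the length of the loop through $U$ after the chords are added to $W$. Then
$$\mathbb P(\text{the component of }U\text{ in the chord graph is not a tree})\le\eta+K(\eta)\,\mathbb EX.$$

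*Proof.* Call the event in question $\mathcal C$. Let $a_1,a_2,\dots$ be the lengths of the loops of $W$, and put
$$\varepsilon=\eta/5,\qquad \mu=2n,\qquad \alpha=\varepsilon\mu,\qquad \Phi(z)=\sum_i a_i(1-e^{-za_i}).$$
We distinguish three cases. The integer $n_0=n_0(\varepsilon)$ is chosen in Case 2.

**Case 1: $n\le n_0$.** A cycle requires two of the $2n$ ends to lie on the same loop of $W$. Thus $\mathbb P(\mathcal C)\le2n^2\sum a_i^2$.

The ends cut each loop of $W$ into at most $2n+1$ pieces, and each piece stays within one final loop. By Cauchy–Schwarz, $\mathbb EX\ge\sum a_i^2/(2n+1)$. Hence
$$\mathbb P(\mathcal C)\le2n_0^2(2n_0+1)\,\mathbb EX.$$

**Case 2: $n>n_0$ and $\Phi(\alpha)\le\varepsilon+\varepsilon^2/4$.** We show that $\mathbb P(\mathcal C)\le\eta$. Jensen's inequality gives $1-\Phi(2\alpha)\ge(1-\Phi(\alpha))^2$, so
$$\Phi(2\alpha)\le\psi_*:=2\varepsilon-\varepsilon^2/2.\tag{2}$$
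Put $\gamma=\varepsilon^2/4$ and $\nu=\mu/(1-\varepsilon/8)$. Then $\nu(\gamma+\psi_*)=2\alpha$.

Replace the $n$ pairs of ends by a Poisson number of independent uniform pairs, with mean $\nu/2$. The event $\mathcal C$ is increasing in the set of pairs. This replacement therefore decreases its probability by at most $\mathbb P(\operatorname{Poisson}(\nu/2)<n)$.

In the Poisson model, distinct loops $i,j$ are joined by independent $\operatorname{Poisson}(\nu a_ia_j)$ numbers of edges. By breadth-first exploration, the total length of the component of $U$ is stochastically dominated by the total length $M$ of the following branching process. The root has length $a_i$ with probability $a_i$. An individual of length $a$ has $\operatorname{Poisson}(\nu a)$ children, whose lengths are independent copies of the root length.

Let $M_k$ be the total length of the first $k$ generations, with $M_0=0$, and let $\psi_k=1-\mathbb Ee^{-\gamma\nu M_k}$. Conditioning on the root gives
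$$\psi_{k+1}=\Phi\big(\nu(\gamma+\psi_k)\big).$$
By (2) and induction, $\psi_k\le\psi_*$ for all $k$. Therefore
$$\mathbb P\Big(M>\frac1{\gamma\nu}\Big)\le\frac{2\varepsilon}{1-e^{-1}}\le4\varepsilon.$$

Suppose the component of $U$ has total length at most $1/(\gamma\nu)$ and contains a cycle. Deleting an edge of that cycle leaves the vertex set of the component unchanged, and both ends of the deleted edge lie in it. By the Mecke formula for Poisson processes, the expected number of edges with this property is at most $(\nu/2)(\gamma\nu)^{-2}$.

In the original model we conclude that
$$\mathbb P(\mathcal C)\le4\varepsilon+\frac1{2\gamma^2\nu}+\mathbb P\Big(\operatorname{Poisson}\Big(\frac n{1-\varepsilon/8}\Big)<n\Big).$$
Choose $n_0(\varepsilon)$ so that the right side is at most $5\varepsilon=\eta$ for all $n>n_0$.

**Case 3: $n>n_0$ and $\Phi(\alpha)>\varepsilon+\varepsilon^2/4$.** It suffices to bound $\mathbb EX$ below by a positive function of $\varepsilon$.

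*The exploration.* Begin with the wiring $W$ and walk from $U$ along its loop at unit speed. On reaching an end of a chord that has not yet been added, reveal that chord, add it, and continue along the loop of the new wiring. The part already traversed contains no ends of unrevealed chords, so later additions do not change it. The walk therefore returns to $U$ at time $X$. Freeze all processes at that time.

At time $r<X$, let $k_r$ be the number of chords revealed. Let $R_r$ be the length of the untraversed part of the current loop of $U$. That loop has length $r+R_r$, and all other loops are entirely untraversed.

Given the history, the unrevealed chords are independent, and their ends are independent uniform points of the untraversed set, which has measure $1-r$. A new chord with its other end in $dv$ is thus found at rate $\mu_r\,dv$, where
$$\mu_r=\frac{2(n-k_r)}{(1-r)^2}.$$
For $r\le1/4$ we have $\mu_r\le2\mu$, and the total discovery rate is at most $3n$.

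Between discoveries, $R_r$ decreases at unit speed. At a discovery there are two possibilities.

- The other end is on another loop, of length $a$. Then $R_r$ increases by $a$.
- The other end is on the current loop, at distance $p\in(0,R_r)$ before $U$. Then either no loop length changes, or $R_r$ becomes $p$ and a loop of length $R_r-p$ splits off.

The bounds below hold for both outcomes in the second case, so the kinds of the chords do not matter.

*Stability of $\Phi$.* Let $\phi(a)=ae^{-\alpha a}$ and $\Phi_r=1-\sum_L\phi(|L|)$, where the sum runs over the current loops and $|L|$ denotes length. Thus $\Phi_0=\Phi(\alpha)$.

Mergers do not decrease $\Phi_r$, because $\phi$ is subadditive. A split decreases it by at most $\phi(r+p)+\phi(R_r-p)$. For $r\le1/4$, the sum of the downward jumps of $\Phi_r$ therefore grows at expected rate at most
$$2\mu\cdot2\int_0^\infty\phi(a)\,da=\frac{4\mu}{\alpha^2}\le\frac4{\varepsilon^2}.$$

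Put $\delta=\varepsilon^2/16$. Let $\tau$ be the first time at which $k_r>\delta n$ or $\Phi_r<\Phi_0-\delta$, with $\tau=\infty$ if there is no such time. For $0<r_0\le\delta$, Markov's inequality gives
$$\mathbb P(\tau\le r_0)\le\frac{3r_0}\delta+\frac{4r_0}{\varepsilon^2\delta}\le\frac{7r_0}{\varepsilon^2\delta}.\tag{3}$$

*The drift estimate.* Let $Y_r=e^{-\alpha R_r}$ and $\sigma=\min(X,\tau,r_0)$. The loops other than the current loop of $U$ satisfy
$$\sum|L|(1-e^{-\alpha|L|})\ge\Phi_r-r-R_r.$$
For $r<\sigma$ the drift of $Y_r$ is consequently at most
$$\alpha Y_r-\mu_rY_r(\Phi_r-r-R_r)+\mu_r\int_0^{R_r}e^{-\alpha p}\,dp
\ \le\ Y_r\big(\alpha-\mu_r(\Phi_r-r)\big)+\frac{2\mu_r}\alpha,$$
where we used $R_rY_r\le1/\alpha$. Since $\Phi_0>\varepsilon+4\delta$, for $r<\sigma$ we also have
$$\mu_r(\Phi_r-r)\ge\mu(1-\delta)(\varepsilon+2\delta)\ge\alpha.$$
Thus the drift is at most $4/\varepsilon$.

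The process $Y$ is bounded and has bounded jump rate. Also $\mathbb EY_0=1-\Phi(\alpha)\le1-\varepsilon$. Optional stopping gives
$$\mathbb EY_\sigma\le1-\varepsilon+4r_0/\varepsilon.$$
On $\{X\le r_0<\tau\}$ we have $Y_\sigma=1$. By (3),
$$\mathbb P(X\le r_0)\le1-\varepsilon+\frac{4r_0}\varepsilon+\frac{7r_0}{\varepsilon^2\delta}.$$
Choose $r_0=r_0(\varepsilon)\in(0,\delta]$ so that the right side is at most $1-\varepsilon/2$. Then $\mathbb EX\ge\varepsilon r_0/2$.

The lemma follows with $K(\eta)=\max\{2n_0^2(2n_0+1),\ 2/(\varepsilon r_0)\}$. ∎

## 4. Proof of Theorem 4

We prove a stronger statement that is suited to induction. Given a wiring and a finite set $\Pi\subset\mathbb T$, say that $s$ and $t$ are *cleanly joined* if:

- they lie on the same loop;
- that loop contains no point of $\Pi$;
- every other loop contains at most one point of $\Pi$.

For a finite rooted tree $T$, let $q_T(s,t)$ be the probability that $s$ and $t$ are cleanly joined in $\Sigma(T)$, where $\Pi$ is an independent Poisson process of intensity $\beta$. This probability depends on $s,t$ only through $t-s$. Since $\Pi$ is empty with probability $e^{-\beta}$,
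$$e^{-\beta}\,\mathbb P(s\sim t\text{ in }\Sigma(T))\le q_T(s,t)\le\mathbb P(s\sim t\text{ in }\Sigma(T)).\tag{4}$$
It suffices to show that $q_T(s,t)\ge c(B)>0$ for all $T,s,t,u$ and all $\beta\le B$.

Suppose this is false. Along a sequence $c\downarrow0$, we can then choose $\beta\le B$, $u$, a finite rooted tree $T$ and a point $t$ with
$$q_T(0,t)<c.\tag{5}$$
For the given $c,\beta,u$, choose $T$ with as few vertices as possible. In the notation of Section 2,
$$q_{T_i}(s,s')\ge c\qquad\text{for all }i,s,s'.\tag{6}$$
All limits below are taken along this sequence, with $B$ fixed.

Write $\Sigma=\Sigma(T)$ and $\lambda=d\beta^2$. Let $\Sigma^i$ be the superposition of the $W_j$ with $j\ne i$. The wiring $W_i$ is empty with probability $e^{-\beta}$, independently of $\Sigma^i$. So (4) and (5) give
$$\mathbb P(0\sim t\text{ in }\Sigma)\le e^Bc,\qquad \mathbb P(0\sim t\text{ in }\Sigma^i)\le e^{2B}c.\tag{7}$$

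If each edge at the root has at most one link, then $\Sigma$ has a single loop. This event has probability $((1+\beta)e^{-\beta})^d\ge e^{-\lambda/2}$. By (7),
$$\lambda\to\infty,\qquad d\ge\lambda/B^2\to\infty.$$

### Step 1. Extracting uniform chords

Let $G_i$ be the event that one loop of $\Sigma(T_i)$ contains exactly two points of $\Pi_i$, and every other loop contains at most one.

A loop of $T_i$ cut at a single point becomes a path joining the two sides of that point, so that point is idle in $W_i$. A loop cut at two points becomes two paths, each joining one of the points to the other. Hence on $G_i$ the wiring $W_i$ is a chord.

List its ends in uniformly random order as $(S,S')$. The two-point Mecke formula gives
$$\mathbb P(G_i,\ S\in ds,\ S'\in ds')=\tfrac12\beta^2q_{T_i}(s,s')\,ds\,ds'.$$
On $G_i$, *mark* the index $i$ with probability $c/q_{T_i}(S,S')$, using independent extra randomness. This is possible by (6). Off $G_i$, leave $i$ unmarked.

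The indices are then marked independently, each with probability $c\beta^2/2$. Given the set of marked indices and the unmarked wirings, the marked wirings are independent uniform chords. The joint law of the marks and wirings is invariant under rotations.

We use the following notation.

- $\Sigma_0^i$ is the superposition of the unmarked $W_j$ with $j\ne i$.
- $X_s^i$ is the length of the loop of $\Sigma_0^i$ through $s$.
- $\Gamma^i$ is the chord graph of $\Sigma_0^i$ and the marked $W_j$ with $j\ne i$. Adding these chords to $\Sigma_0^i$ produces $\Sigma^i$.
- $L^i(s)$ is the loop of $\Sigma^i$ through $s$, and $D_i=\mathbb E|L^i(0)|$ is its mean length.

These objects are independent of $W_i$ and its mark. If $i$ and $j$ are both marked, then $\Sigma_0^i=\Sigma_0^j$. Lemma 5 applies to $\Sigma_0^i$: take $V_j=W_j$ for unmarked $j\ne i$, and let the other $V_j$ be empty.

### Step 2. There are no macroscopic loops

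We claim that
$$\bar D:=\frac1d\sum_{i=1}^dD_i\to0.\tag{8}$$
Define $h$ by $\lambda h=\min(\lambda^{1/4},c^{-1/2})$. Then
$$\lambda h\to\infty,\qquad\lambda h^2\to0,\qquad c\lambda h\to0.$$

When $X_t^i>h$, let $J_i$ be the arc of length $h$ obtained by following the loop of $\Sigma_0^i$ from $t$, initially in the positive direction. Let $F_i$ be the event that:

- $X_t^i>h$;
- no marked $W_j$ with $j\ne i$ has an end in $J_i$;
- $0\not\sim t$ in $\Sigma^i$.

By Lemma 5 with $r'=0$, a union bound over the marked chords, and (7),
$$\mathbb P(F_i^c)\le\tfrac12\lambda h^2+c\lambda h+e^{2B}c=o(1),$$
uniformly in $i$. On $F_i$, the arc $J_i$ lies in $L^i(t)$, which is different from $L^i(0)$.

Let $E_i$ be the event that $F_i$ holds, $i$ is marked, and $W_i$ has one end in $J_i$ and the other in $L^i(0)$. On $E_i$, the chord $W_i$ merges $L^i(0)$ and $L^i(t)$, so $0\sim t$ in $\Sigma$. Moreover,
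$$\mathbb P(E_i)=c\beta^2h\,\mathbb E\big[|L^i(0)|\,\mathbf 1_{F_i}\big]\ge c\beta^2h\,(D_i-o(1)).$$

The events $E_i$ are disjoint. Indeed, if $E_i$ and $E_j$ both hold with $i\ne j$, then $J_i=J_j$. The marked chord $W_j$ then has an end in $J_i$, which contradicts $F_i$.

Summing over $i$ and using (7) gives $e^Bc\ge c\lambda h(\bar D-o(1))$. Since $\lambda h\to\infty$, this proves (8).

### Step 3. The relevant components are trees

Apply Lemma 6 to $\Gamma^i$, conditionally on the marks and the unmarked wirings, and then average. By rotation invariance, for every fixed $s\in\mathbb T$ and $\eta\in(0,1)$,
$$\mathbb P(\text{the component of }s\text{ in }\Gamma^i\text{ is not a tree})\le\eta+K(\eta)D_i.\tag{9}$$

Let $\Pi$ be a Poisson process of intensity $\beta$, independent of everything else. Let $H_i$ be the event that:

- the components of $0$ and $t$ in $\Gamma^i$ are trees;
- $0\not\sim t$ in $\Sigma^i$;
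- the points of $\Pi$ lie on distinct loops of $\Sigma^i$, and none lies on $L^i(0)$ or $L^i(t)$.

By rotation invariance, the expected sum of the squared loop lengths of $\Sigma^i$ is $D_i$. The third condition therefore fails with probability at most $(\beta^2/2+2\beta)D_i$. Combining this with (7), (8) and (9), and then letting $\eta\downarrow0$, we obtain
$$\frac1d\sum_{i=1}^d\mathbb P(H_i^c)\to0.\tag{10}$$

On $H_i$, the components of $0$ and $t$ merge into the loops $L^i(0)$ and $L^i(t)$ respectively. In particular, these two components are distinct.

### Step 4. The contradiction

Let $E_i'$ be the event that $H_i$ holds, $i$ is marked, and $W_i$ has one end on the loop of $\Sigma_0^i$ through $0$ and the other on the loop of $\Sigma_0^i$ through $t$. On $E_i'$, adding $W_i$ to $\Sigma^i$ merges $L^i(0)$ with $L^i(t)$ and changes no other loop. So $0$ and $t$ are cleanly joined in $\Sigma$ with respect to $\Pi$.

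These events are also disjoint. If $E_i'$ and $E_j'$ both hold with $i\ne j$, then $\Sigma_0^i=\Sigma_0^j$. The chord $W_j$ is then an edge of $\Gamma^i$ joining the loops of $0$ and $t$, which contradicts $H_i$.

Put $\ell=2/\sqrt\lambda$. We have shown that
$$q_T(0,t)\ge\sum_i c\beta^2\,\mathbb E\big[X_0^iX_t^i\mathbf 1_{H_i}\big]
\ge\frac cd\sum_i\Big(\lambda\,\mathbb E\big[(X_0^i\wedge\ell)(X_t^i\wedge\ell)\big]-4\,\mathbb P(H_i^c)\Big).\tag{11}$$
Once $\lambda>4$ and $d\ge4$, Lemma 5 gives, for every $i$,
$$
\begin{aligned}
\lambda\,\mathbb E\big[(X_0^i\wedge\ell)(X_t^i\wedge\ell)\big]
&=\int_0^2\!\!\int_0^2\mathbb P\Big(X_0^i>\frac a{\sqrt\lambda},\ X_t^i>\frac{a'}{\sqrt\lambda}\Big)\,da\,da'\\
&\ge\int_0^2\!\!\int_0^2\Big(1-\frac{a^2+a'^2}{2d}\Big)^d\,da\,da'.
\end{aligned}
$$
As $d\to\infty$, the last integral converges to
$$\Big(\int_0^2e^{-a^2/2}\,da\Big)^2\ge\Big(\sqrt{\pi/2}-\tfrac12e^{-2}\Big)^2>1.4.$$
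By (10) and (11), $q_T(0,t)\ge(1.4-o(1))\,c$. This contradicts (5) and proves Theorem 4. ∎

## 5. Proof of Theorem 1

Let $c=c(B)\le1$ be the constant of Theorem 4, and set $C(B)=e^B/c$. Put $\rho=\beta e^{-\beta}$ and $p=c\rho$. The hypothesis gives $p\operatorname{br}(T)>1$. We can therefore choose $b>1/p$, $M<\infty$ and a flow $\theta$ with
$$\theta(o)=1,\qquad\theta(v)\le Mb^{-|v|}.$$

Let $T^{(n)}$ be the finite tree consisting of levels $0,\dots,n$. The loop $L_o$ reaches level $n$ in $T$ if and only if it does so in $T^{(n)}$, because the two trajectories agree until they first reach that level.

Fix a vertex $v$ at level $n$, with ancestral path $o=v_0,\dots,v_n=v$. Let $Q_i^v$ be the component of $v_i$ after the edges of this path are removed from $T^{(n)}$. Define $A_v$ to be the event that:

- each edge $v_{i-1}v_i$ carries exactly one link, at a time $t_i$;
- with $t_0=0$, for each $0\le i<n$ the points $(v_i,t_i)$ and $(v_i,t_{i+1})$ lie on the same loop of $Q_i^v$.

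A single link between two disjoint finite trees merges the two loops that it meets. Hence $L_o$ visits $v$ on $A_v$.

Let $g_i^v$ be the probability that $(v_i,0)$ and $(v_i,U)$ lie on the same loop of $Q_i^v$, where $U$ is an independent uniform time. By Theorem 4, $g_i^v\ge c$. Given that each path edge has one link, the increments $t_{i+1}-t_i$ are independent and uniform. The configurations in the $Q_i^v$ are independent of one another and of these increments. Thus
$$\mathbb P(A_v)=\prod_{i=0}^{n-1}\rho g_i^v\ge p^n.$$

Let $w\ne v$ be another vertex at level $n$, and let their last common ancestor be at level $k$. In $A_v\cap A_w$, drop the two loop conditions at that ancestor. The conditions at levels less than $k$ are the same for $v$ and $w$. The distinct remaining conditions involve disjoint components and independent increments. Therefore
$$\mathbb P(A_v\cap A_w)\le\frac{\mathbb P(A_v)\mathbb P(A_w)}{g_k^v\,g_k^w\prod_{i<k}\rho g_i^v}\le c^{-2}p^{-k}\,\mathbb P(A_v)\mathbb P(A_w).$$
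The final bound also holds for $v=w$, with $k=n$.

Set $Z_n=\sum_{|v|=n}\theta(v)\mathbf 1_{A_v}/\mathbb P(A_v)$. Then $\mathbb EZ_n=1$, and
$$\mathbb EZ_n^2\le c^{-2}\sum_{k=0}^np^{-k}\sum_{|z|=k}\theta(z)^2\le c^{-2}M\sum_{k\ge0}(pb)^{-k}<\infty.$$
By Cauchy–Schwarz, $\mathbb P(Z_n>0)$ is bounded below uniformly in $n$. So $L_o$ reaches every level with positive probability.

Changing the links on finitely many edges cuts and reglues the loops at finitely many places. This does not affect whether an infinite loop exists. Kolmogorov's zero–one law now gives the almost sure statement. ∎

## 6. Proof of Proposition 3

Take $n$ independent uniform chords, all of the kind that matches $s^\pm$ to $s'^\mp$. Let $N_n$ be the number of loops of their superposition, and let $m_n$ be the mean length of the loop through $0$.

For $n\ge1$, $N_n$ is the number of cycles in the product of a $2n$-cycle and a uniform fixed-point-free involution. Also $N_0=1$. The Harer–Zagier formula [9] states that
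$$1+2\sum_{n\ge0}\mathbb E[w^{N_n}]\,z^{n+1}=\Big(\frac{1+z}{1-z}\Big)^w.$$
Differentiating at $w=1$ and multiplying by $(1-z)/2$ gives
$$z+\sum_{n\ge0}(\mathbb EN_{n+1}-\mathbb EN_n)\,z^{n+2}=(1+z)\Big(z+\frac{z^3}3+\frac{z^5}5+\cdots\Big).$$

All these loops are positively oriented. A further chord of the same kind therefore splits a loop if both its ends lie on that loop, and merges two loops otherwise. Hence $\mathbb EN_{n+1}-\mathbb EN_n=2m_n-1$, and
$$m_n\le\frac12+\frac1{2(n+1)}.\tag{12}$$

Fix $D\in(1/2,1/\kappa)$ and an integer $\Lambda$ with $1/2+2/\Lambda<D$. Start with the $b$-ary tree, which we call the *backbone*, and attach $\Lambda b^2$ leaves to each of its vertices. The resulting tree $T$ has $\operatorname{br}(T)=b$. By (1), it suffices to show that, for large $b$, the loop $L_o$ is almost surely finite for every $\beta\in[1/b,\kappa/b]$.

Let $v$ be a backbone vertex at level $n$, and use the notation of Section 5. For $i<n$, each leaf joined to $v_i$ by exactly two crosses contributes a uniform chord of the above kind. The number $N$ of these leaves is binomial, with mean $\Lambda b^2\beta^2e^{-\beta}/2\ge\Lambda/4$ for large $b$. In particular,
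$$\mathbb E\frac1{N+1}\le\frac1{\mathbb EN}\le\frac4\Lambda.$$

Outside an event of probability at most $\Lambda b^2\beta^3/6+b\beta^2/2=O(1/b)$, every other edge of $Q_i^v$ at $v_i$ has at most one link, and so contributes only idle points. By (12), for large $b$ and uniformly in the stated range of $\beta$,
$$g_i^v\le\frac12+\frac2\Lambda+O(1/b)\le D.$$

Suppose $L_o$ visits $v$ in $T^{(n)}$. Then every edge of the path to $v$ has a link. Consider an inner vertex $v_i$ of the path at which both path edges have exactly one link. These two links are idle points on the circle at $v_i$, and $L_o$ uses both. Their times must therefore lie on the same loop of $Q_i^v$.

If $j$ path edges have two or more links, this condition applies at no fewer than $n-1-2j$ inner vertices. As in Section 5, given the link counts on the path, these conditions are independent. Each has probability at most $D$. Therefore
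$$\mathbb P(L_o\text{ visits }v\text{ in }T^{(n)})\le\sum_{j=0}^n\binom nj\beta^{n-j}\Big(\frac{\beta^2}2\Big)^jD^{\,n-1-2j}\le2(\beta D+\beta^2)^n.$$

Summing over the $b^n$ backbone vertices at level $n$ gives at most $2(\kappa D+\kappa^2/b)^n$. This tends to zero if $b$ is large. An infinite $L_o$ would reach a backbone vertex at level $n$ in $T^{(n)}$ for every $n$. Hence $L_o$ is almost surely finite. ∎
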